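\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,itemsep=.2em}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Laz}{\mathbf L}
\newcommand{\T}{\mathsf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\EM}{\mathrm H}
\newcommand{\HZ}{\mathrm H\mathbf Z}
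\newcommand{\thom}{\mathrm{th}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}

\title{\bfseries Higher Integral Riemann--Roch\\ by Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the integral Riemann--Roch formula of A.~and
J.~Navarro Garmendia for higher algebraic $K$-theory and higher Chow groups,
with the same multipliers.

Connective $K$-theory is a quotient of algebraic cobordism. For a suitable
choice of the relations, dividing them by their content in the homology of
cobordism gives the integral Chern character in all weights and at all primes
at once. This replaces the integral cooperations, Adams operations and
arithmetic gluing of the original proof.

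As a complement, we show that in characteristic zero one multiplier formula
serves in every relative dimension, which answers a question of those authors.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Riemann--Roch theorem of Grothendieck computes the Chern character of a
direct image, but it cannot see torsion. Throughout, $X$ and $Y$ are smooth
quasi-projective equidimensional schemes over a field $k$, and
$f\colon X\to Y$ is projective, with relative dimension $d=\dim X-\dim Y$ and
virtual tangent bundle $T_f=[T_X]-[f^*T_Y]$. For $x\in K_0(X)$ the theorem
reads
\[
 \ch(f_!x)=f_*\bigl(\ch(x)\Td(T_f)\bigr)\qquad\text{in }\CH^*(Y)_\Q
\]
\cite{BorelSerre}. The denominators of the two series are known. One has
$\ch=\sum s_i/i!$, where $s_i$ is the $i$th Newton polynomial in the Chern
classes and $s_0$ is the rank, and
\[
 \Td=\sum_{j\ge0}\frac{D_j}{T_j},\qquad
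 T_j=\prod_{p\text{ prime}}p^{\lfloor j/(p-1)\rfloor},
\]
where $D_j$ is an integral polynomial in the Chern classes. Integral
Riemann--Roch asks whether the identity in a given codimension holds in the
integral Chow group after these denominators are cleared.

Jouanolou \cite{Jouanolou} settled the case of closed immersions, and Fulton
and MacPherson \cite{FultonMacPherson} that of finite \'etale covers. Pappas
\cite{Pappas} treated every projective morphism in characteristic zero. For
higher $K$-groups, closed immersions go back to Gillet \cite{Gillet}. The
general case is a recent theorem of A.~and J.~Navarro Garmendia \cite{NG}.
The purpose of this paper is to give a simpler proof of it.

\subsection{The formula}

Let $f_!$ be the direct image on $K_s$ and $f_*$ the proper pushforward on
Bloch's higher Chow groups. The universal Newton class $s_i$ defines an
operation $\chi_{i,s}\colon K_s(X)\to\CH^i(X,s)$. For $s=0$ it is $s_i$. For
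$s>0$ it is $(-1)^{i-1}i\,c_{i,s}$, and zero if $i=0$, because products of
reduced classes vanish on a suspension.

\begin{theorem}[{\cite[Theorem~1.1]{NG}}]\label{thm:main}
Let $k$ be of characteristic zero, let $n,s\ge0$ and $x\in K_s(X)$, and set
$m=n+d$. For $m<0$ the class $\chi_{n,s}(f_!x)$ vanishes. For $m\ge0$,
\begin{equation}\label{eq:main}
 \frac{C}{n!}\,\chi_{n,s}(f_!x)
 =f_*\Bigl(\,\sum_{i=0}^m\frac{C}{i!\,T_{m-i}}\,
     \chi_{i,s}(x)\,D_{m-i}(T_f)\Bigr)\qquad\text{in }\CH^n(Y,s),
\end{equation}
where all the coefficients are integers and
\[
 C=\begin{cases}
  \lcm(n!,T_m)&\text{if }d\ge-2\text{ or }m=0,\\
  \lcm(n!,T_{n-2})&\text{if }d\le-3\text{ and }m>0.
 \end{cases}
\]
\end{theorem}

\subsection{The integral character and the proof}

The main work in \cite{NG} is to lift $T_q\ch_q$ to a stable integral operation
on connective $K$-theory $\kgl$, as Adams \cite{AdamsChern} did in topology.
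There the lift is built along the slice tower, one prime at a time. A
decomposition of $\HZ\wedge\HZ$ bounds the obstructions, Adams operations
reduce their number, and the local lifts are glued
\cite[\S\S3.1--3.4]{NG}.

We obtain the lift from a presentation of $\kgl$ instead. Collect the Todd
numbers in the graded ring
\[
 R=\bigoplus_{q\ge0}\Z\cdot\frac{t^q}{T_q}\ \subset\ \Q[t].
\]
The spectrum $\kgl$ is a quotient $\MGL/(w_2,w_3,\dots)$ of algebraic cobordism
by elements of the Lazard ring. That ring is a subring of the homology
$P=\Z[b_1,b_2,\dots]$ of $\MGL$. We choose the $w_i$ so that each is an integer
multiple of an element $z_i\in P$, with $P/(z_2,z_3,\dots)=R$. Killing an
element kills its multiples, so there is a map
\[
 \theta\colon\ \kgl=\MGL/(w_2,w_3,\dots)\longrightarrow
 (\HZ\wedge\MGL)/(z_2,z_3,\dots).
\]
The target is motivic cohomology with coefficients in $R$, and $\theta$ is the
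integral Chern character (Theorem~\ref{thm:character}). No obstruction has to
be computed. Moreover $\theta$ is $\MGL$-linear by construction, so it commutes
with the direct images of cobordism. This commutation is the Riemann--Roch
formula.

Beyond the standard formalism of oriented theories, the one deep input is the
presentation of $\kgl$. It follows from the Hopkins--Morel--Hoyois theorem and
Landweber exactness, and is stated in Theorem~\ref{thm:quotient}. It says
nothing about characters or denominators. The proof in \cite{NG} also depends
on the Hopkins--Morel--Hoyois theorem, through the cellularity of $\HZ$
\cite[Proposition~8.1]{Hoyois} used in \cite[Proposition~3.8]{NG}. We use no
result of \cite{NG}.

Several ideas come from earlier work. Smith \cite{Smith} derived Adams's
integrality theorem, modulo torsion, from a Todd character on complex bordism,
and Pappas \cite[Remark~6.2]{Pappas} recast part of his proof for $K_0$ in
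terms of algebraic cobordism. Generators of the Lazard ring that become
divisible in $P$ are classical, and Hoyois \cite{Hoyois} uses them to compute
the mod~$p$ homology of quotients of $\MGL$. From \cite{NG} we take the plan of
combining a stable operation with the transfer, the use of supports when
$m\le0$, and the retraction in Lemma~\ref{lem:retract}. Comparing operations on
Grassmannians is the method of Riou \cite{Riou}.

Sections~\ref{sec:prelim}--\ref{sec:rr} contain the whole proof of
Theorem~\ref{thm:main}, and the last two sections are complements.
Section~\ref{sec:char} recovers the version over an arbitrary field, with the
exponential characteristic inverted. Section~\ref{sec:uniform} uses resolution
of singularities to show that $C=\lcm(n!,T_m)$ works for every $d$, which
answers \cite[Question~4.7]{NG}. We do not consider the separate theorem over
$\operatorname{Spec}\Z$ in \cite[\S6]{NG}.

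\section{Preliminaries}\label{sec:prelim}

Except in Section~\ref{sec:char}, the field $k$ has characteristic zero.

\subsection{Conventions}\label{sec:conventions}

Put $\T=\Sigma^{2,1}$. For $E\in\SH(k)$, a pointed motivic space $U$ and a
smooth scheme $X$, write
\[
 E^r(U)=[\Sigma^\infty U,\T^rE],\qquad
 E^r(X,s)=E^r(S^s\wedge X_+),\qquad E^r(X)=E^r(X,0).
\]
Then $\HZ^n(X,s)=\CH^n(X,s)$. Motivic cohomology vanishes in negative weights,
and $\Omega^\infty\T^r\HZ$ is $\Z$ for $r=0$ and $\mathbf P^\infty$ for $r=1$
\cite{MVW,MV}. The space $\cK=\Omega^\infty\KGL\simeq\Z\times\BGL$ represents
$K$-theory \cite[\S4]{MV}. Each copy of $\BGL$ is a union of Grassmannians, with
surjective restriction maps on motivic cohomology. Hence a class in
$\HZ^n(\cK)$ is zero if it vanishes on all these Grassmannians. Pulling back
$s_n\in\HZ^n(\cK)$ along $x\colon S^s\wedge X_+\to\cK$ gives $\chi_{n,s}(x)$.

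The spectra $\MGL$, $\HZ$ and $\KGL$ are $E_\infty$-rings with their standard
orientations. In particular $\beta\,c_1^{\KGL}(L)=1-[L^\vee]$, where $\beta$ is
the Bott element. This orientation makes $\KGL$ an $\MGL$-algebra
\cite[\S6]{HJNTY}.

Duality attaches to $f$ a transfer
$\tau_f\colon\Sigma^\infty Y_+\to\Th(-T_f)$. If $B$ is an oriented ring
spectrum with Thom classes $\thom^B$ and $E$ is a $B$-module, the direct image
is
\begin{equation}\label{eq:gysin}
 f^B_*\colon E^r(X,s)\longrightarrow E^{r-d}(Y,s),\qquad
 f_*^B(\alpha)=\tau_f^*\bigl(\thom^B(-T_f)\,\alpha\bigr)
\end{equation}
\cite[Definition~2.2]{NavarroNavarro}, \cite[\S4.3]{DJK}. On $K$-theory
$\beta^{-d}f_*^{\KGL}=f_!$ \cite[Corollary~2.12]{NavarroNavarro}, and on higher
Chow groups $f_*^{\HZ}=f_*$ \cite[Corollary~8.12]{CD}. We write $f_\natural$
for $f_*^{\MGL}$. By \eqref{eq:gysin} it commutes with every $\MGL$-linear map,
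and on $\KGL$ it agrees with $f_*^{\KGL}$.

Let $M=\bigoplus_{q\ge0}M_q$ be a graded abelian group with each $M_q$ free of
finite rank. Define the $\HZ$-module
\[
 \EM M=\bigoplus_{q}\T^q\HZ\otimes M_q,\qquad\text{so that}\qquad
 (\EM M)^r(X,s)=\bigoplus_q\CH^{r+q}(X,s)\otimes M_q.
\]
Then $\EM M\otimes_{\HZ}\EM M'\simeq\EM(M\otimes M')$. Since $\CH^*(k)=\Z$, we
have $\pi_{2*,*}\EM M=M$, and $\pi_{2*,*}$ gives a bijection
\begin{equation}\label{eq:tate}
 [\EM M,\EM M']_{\HZ}\ \cong\ \{\text{graded homomorphisms }M\to M'\}.
\end{equation}

\subsection{The Lazard ring and the Todd numbers}

Put $A=\HZ\wedge\MGL$ and $P=\Z[b_1,b_2,\dots]$, with $\deg b_i=i$. The Thom
isomorphism gives $A\simeq\EM P$, with $\pi_{2*,*}A=P$ as a ring. In
$A$-cohomology the two orientations are related by
\begin{equation}\label{eq:orientations}
 c_1^{\MGL}(L)=b(c_1(L)),\qquad
 \thom^{\MGL}(\xi)=\thom^{\HZ}(\xi)\prod_j\frac{b(u_j)}{u_j},
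\end{equation}
where $b(u)=u+b_1u^2+b_2u^3+\cdots$ and the $u_j$ are the Chern roots of $\xi$
\cite[\S6]{NSO}, \cite[\S6.1]{Hoyois}. The second formula extends
multiplicatively to virtual bundles.

Let $\lambda(v)=v+\lambda_1v^2+\lambda_2v^3+\cdots$ be the inverse series of
$b$. We write $\equiv$ for congruence modulo the decomposable elements of $P$.
Thus $\lambda_i\equiv-b_i$. Put $\nu_i=p$ if $i+1$ is a power of a prime $p$,
and $\nu_i=1$ otherwise. We use Lazard's theorem in the following form
\cite[Part~II, \S7]{AdamsBook}. The Lazard ring $\Laz$ maps, through
$\pi_{2*,*}\MGL$, isomorphically onto the subring of $P$ generated by the
coefficients of $F(v,v')=b(\lambda(v)+\lambda(v'))$. There are elements
$a_i\in\Laz_i$ with $a_i\equiv\pm\nu_ib_i$, and any such elements are
polynomial generators of $\Laz$. Note also that $(i+1)\lambda_i\in\Laz$, since
$\lambda'(v)=1/\partial_2F(v,0)$.

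Define the graded ring homomorphism $\td\colon P\to\Q[t]$ by sending $b(u)$ to
$(1-e^{-tu})/t$. Then
\[
 \td(b_i)=\frac{(-t)^i}{(i+1)!},\qquad \td(\lambda_i)=\frac{t^i}{i+1},\qquad
 \td(F)=v+v'-tvv'.
\]
So $\td(\Laz)=\Z[t]$, and on setting $t=\beta$ we recover the map
$\Laz\to\pi_{2*,*}\KGL$.

\begin{lemma}\label{lem:image}
The image of $\td$ is $R$. In particular $R$ is a ring containing every
$t^i/(i+1)!$.
\end{lemma}

\begin{proof}
The image is generated as a ring by the $t^i/(i+1)$. Since
$v_p(i+1)\le i/(p-1)$, a monomial of degree $q$ in these elements has
denominator dividing $T_q$. Conversely, the image contains $t$ and $t^{p-1}/p$,
hence $t^q/p^{\lfloor q/(p-1)\rfloor}$, for every prime $p$. These elements
generate $R_q$.
\end{proof}

It follows that $T_j\mid T_{j+1}$ and $i!\,T_{m-i}\mid T_m$. Hence the
coefficients in \eqref{eq:main} are integers.

\subsection{Quotients of cobordism}

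For an $E_\infty$-ring $B$ and $w\in\pi_{2i,i}B$, let $B/w$ be the cofiber of
$w\colon\T^iB\to B$ in $B$-modules. The quotient by a finite sequence is the
tensor product over $B$ of the individual quotients. For an infinite sequence
we take the colimit.

\begin{theorem}[Spitzweck, Hopkins--Morel--Hoyois]\label{thm:quotient}
Let $a_1,w_2,w_3,\dots$ be homogeneous polynomial generators of $\Laz$ with
$\td(a_1)=t$ and $\td(w_i)=0$. Put $\kgl=\MGL/(w_2,w_3,\dots)$.
\begin{enumerate}
\item The orientation of $\KGL$ extends to an $\MGL$-linear map
 $\kappa\colon\kgl\to\KGL$, which induces an equivalence
 $\kgl[a_1^{-1}]\simeq\KGL$.
\item The orientation of $\HZ$ extends to an equivalence $\kgl/a_1\simeq\HZ$.
\end{enumerate}
\end{theorem}

The map $\kappa$ is the product, in the $\MGL$-algebra $\KGL$, of extensions
$\MGL/w_i\to\KGL$ of the unit. The equivalence in (a) is
\cite[Theorem~5.2]{Spitzweck}, a consequence of Landweber exactness. Part~(b)
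is \cite[Theorem~7.12]{Hoyois}.

\section{Integral realization on a quotient of cobordism}\label{sec:character}

\begin{theorem}[Integral Chern character]\label{thm:character}
The $\HZ$-module $\EM R$ has an $A$-module structure whose action map
$\EM P\otimes_{\HZ}\EM R\to\EM R$ is induced by $\td$. For suitable generators
as in Theorem~\ref{thm:quotient}, there is an $\MGL$-linear map
\[
 \theta\colon\kgl\longrightarrow\EM R\qquad\text{with}\qquad\theta(1)=1.
\]
\end{theorem}

\subsection{The choice of relations}

\begin{lemma}\label{lem:generators}
There are elements $a_i\in\Laz_i\cap\nu_iP$, for $i\ge1$, with
$a_i\equiv\pm\nu_ib_i$, such that $\td(a_i)=t^i$ if $i+1$ is prime and
$\td(a_i)=0$ otherwise.
\end{lemma}

\begin{proof}
If $i+1$ is prime, take $a_i=(i+1)\lambda_i$. Otherwise choose $a\in\Laz_i$
with $a\equiv\nu_ib_i$. If $\nu_i=1$, write $\td(a)=ct^i$ with $c\in\Z$ and
take $a_i=a-ca_1^i$.

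Suppose that $\nu_i=p$ and $i>p-1$. Let $g\in\Laz_i$ be the coefficient of
$v^{i+1}$ in the $p$-series $b(p\lambda(v))$ of $F$. It lies in $pP$, and
$g\equiv p\lambda_i+p^{i+1}b_i\equiv(p^{i+1}-p)b_i$. Thus $a'=p^ia-g$ lies in
$pP$ and $a'\equiv pb_i$. Write $\td(a')=ct^i$ and take
$a_i=a'-c\,a_{p-1}a_1^{i-p+1}$. The subtracted term is decomposable, lies in
$pP$, and has image $ct^i$.
\end{proof}

The $a_i$ are polynomial generators of $\Laz$, and the elements
$y_i=a_i/\nu_i\equiv\pm b_i$ are polynomial generators of $P$. For $i\ge2$
define $w_i\in\Laz_i$ and $z_i\in P_i$ by
\begin{equation}\label{eq:relations}
 \begin{aligned}
  &w_i=a_i,\quad z_i=y_i&&\text{if $i+1$ is not prime},\\
  &w_i=z_i=a_i-a_1^i=p\,y_{p-1}-(2y_1)^{p-1}\quad&&\text{if $i+1=p$ is prime}.
 \end{aligned}
\end{equation}
Each $w_i$ is an integer multiple of $z_i$, and $\td(z_i)=0$. The sequence
$a_1,w_2,w_3,\dots$ satisfies the hypotheses of Theorem~\ref{thm:quotient}, and
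from now on $\kgl$ is the corresponding quotient.

\begin{remark}
For this sequence, Theorem~\ref{thm:quotient}(b) needs the
Hopkins--Morel--Hoyois equivalence only for the divisible generators $a_i$.
Indeed $a_1^2$ divides $w_i-a_i$ and acts as zero on $\MGL/a_1$, so
$\kgl/a_1\simeq\MGL/(a_1,a_2,\dots)$.
\end{remark}

\begin{lemma}\label{lem:regular}
For $j\ge1$, the ring $P^{(j)}=P/(z_2,\dots,z_j)$ is torsion free, and
$z_{j+1}$ is a nonzerodivisor in it. The map $\td$ induces an isomorphism
$P/(z_2,z_3,\dots)\cong R$.
\end{lemma}

\begin{proof}
Localize at a prime $\ell$. By \eqref{eq:relations}, we can replace the
polynomial generator $y_i$ by $z_i$ for every $i\ge2$ other than $\ell-1$. So
$P^{(j)}\otimes\Z_{(\ell)}$ is either a polynomial ring over $\Z_{(\ell)}$ or,
for $\ell$ odd, the quotient of one by the single element
$\ell y_{\ell-1}-(2y_1)^{\ell-1}$. This element is not divisible by the prime
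element $\ell$, so the quotient has no $\ell$-torsion. Hence $P^{(j)}$ is
torsion free. It therefore embeds in
$P^{(j)}\otimes\Q=\Q[y_1,z_{j+1},z_{j+2},\dots]$, where $z_{j+1}$ is a
nonzerodivisor.

The colimit $P/(z_2,z_3,\dots)$ is torsion free too, so it embeds in $\Q[y_1]$.
Since $\td(y_1)=t/2$, the map $\td$ is injective on it. Its image is $R$ by
Lemma~\ref{lem:image}.
\end{proof}

\subsection{The stable character}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
We show by induction that $A/(z_2,\dots,z_j)\simeq\EM P^{(j)}$ as
$\HZ$-modules under $A\simeq\EM P$. By Lemma~\ref{lem:regular}, multiplication
by $z_{j+1}$ on $P^{(j)}$ is a split injection of graded abelian groups with
cokernel $P^{(j+1)}$. By \eqref{eq:tate}, multiplication by $z_{j+1}$ on
$A/(z_2,\dots,z_j)$ is then the inclusion of a summand, with cofiber
$\EM P^{(j+1)}$. The groups $P^{(j)}$ stabilize in each degree, so in the
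colimit
\[
 A/(z_2,z_3,\dots)\simeq\EM R.
\]
This is the required $A$-module structure. Its action map is induced by $\td$
on $\pi_{2*,*}$, and \eqref{eq:tate} shows that this determines it.

Since $w_i$ is a multiple of $z_i$, the quotient map $A\to A/z_i$ extends to an
$A$-linear map $A/w_i\to A/z_i$. Tensoring these maps and passing to the
colimit, we obtain
\[
 \theta\colon\ \MGL/(w_2,w_3,\dots)\longrightarrow A/(w_2,w_3,\dots)
 \longrightarrow A/(z_2,z_3,\dots)\simeq\EM R.\qedhere
\]
\end{proof}

The $\MGL$-linearity of $\theta$ gives three formulas. Put
$\Td_t(\xi)=\sum_jD_j(\xi)\otimes t^j/T_j$. The map $\td$ takes the factor
$\prod b(u_j)/u_j$ of \eqref{eq:orientations} to $\Td_t(-\xi)$. So for
$\alpha\in\kgl^r(X,s)$ and a line bundle $L$ with $u=c_1(L)$, equations
\eqref{eq:gysin} and \eqref{eq:orientations} give
\begin{gather}
 \theta(a_1\alpha)=t\,\theta(\alpha),\qquad
 \theta\bigl(c_1^{\MGL}(L)\cdot1\bigr)=\frac{1-e^{-tu}}{t},\label{eq:linear}\\
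 \theta(f_\natural\alpha)=f_\natural\theta(\alpha)
   =f_*\bigl(\theta(\alpha)\Td_t(T_f)\bigr).\label{eq:push}
\end{gather}
These identities hold in higher Chow groups with coefficients in $R$, so they
retain all torsion.

\section{The integral Riemann--Roch formula}\label{sec:rr}

To turn \eqref{eq:push} into Theorem~\ref{thm:main}, we must express $\theta$
in terms of Newton classes.

\subsection{Comparison with the Newton classes}

For $r\in\Z$ put $\cK_r=\Omega^\infty\T^r\kgl$, and let
$\kappa_r\colon\cK_r\to\cK$ be induced by $\beta^r\kappa$. Thus
$\kappa_{r-1}(a_1\alpha)=\kappa_r(\alpha)$. The retraction below follows the
proof of \cite[Corollary~6.4]{NG}.

\begin{lemma}\label{lem:retract}
The map $\kappa_r$ is an equivalence for $r\le0$. It has a left inverse in the
pointed homotopy category for $r\le2$.
\end{lemma}

\begin{proof}
For a pointed space $U$, Theorem~\ref{thm:quotient}(b) gives an exact sequence
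\[
 \HZ^r(S^1\wedge U)\xrightarrow{\ \partial\ }\kgl^{r+1}(U)
 \xrightarrow{\ a_1\ }\kgl^r(U)\xrightarrow{\ \rho\ }\HZ^r(U).
\]
For $r<0$ the outer groups vanish, so $a_1\colon\cK_{r+1}\to\cK_r$ is an
equivalence. The colimit of these maps is $\cK$ by
Theorem~\ref{thm:quotient}(a). This proves the first assertion.

For $r=0,1$, the universal class in $\HZ^r$ lives on $\Z$ or on
$\mathbf P^\infty$. It lifts to $\MGL$, by the multiples of the unit or by
$c_1^{\MGL}(\mathcal O(1))$, and hence to $\kgl$. So $\rho$ has a section
$\sigma$ as a map of pointed sets, natural in $U$. In particular $\rho$ is
surjective on $S^1\wedge U$, whence $\partial=0$. Then
$\alpha\mapsto\alpha-\sigma\rho(\alpha)$ is a natural retraction of $\kgl^r(U)$
onto its subgroup $\kgl^{r+1}(U)$. By the Yoneda lemma, $\cK_2\to\cK_1$ and
$\cK_1\to\cK_0$ have left inverses.
\end{proof}

We identify $\kgl^0(X,s)$ with $K_s(X)$ through $\kappa_0$. Write
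$\theta=\sum_q\theta_q\otimes t^q/T_q$, with $\theta_q\colon\kgl\to\T^q\HZ$.
For $q<0$ set $\theta_q=0$ and $T_q=1$. For $r\in\Z$ and $n\ge0$, define
\[
 N_{r,n}=\lcm(n!,T_{n-r}),\qquad
 \delta_{r,n}=\frac{N_{r,n}}{n!}\,s_n\circ\kappa_r
   -\frac{N_{r,n}}{T_{n-r}}\,\theta_{n-r}\ \in\HZ^n(\cK_r).
\]
We regard $\delta_{r,n}$ as an operation $\kgl^r(U)\to\HZ^n(U)$, natural in the
pointed space $U$.

\begin{proposition}\label{prop:defect}
For $r\le2$ one has $\delta_{r,n}=0$. For $r>2$ one has
$(N_{2,n}/N_{r,n})\,\delta_{r,n}=0$.
\end{proposition}

\begin{proof}
Let $r\le2$. By Lemma~\ref{lem:retract}, $\cK_r$ is a retract of $\cK$. So it
suffices to show that $\delta_{r,n}(\alpha)=0$ when $G$ is a Grassmannian and
$\alpha\in\kgl^r(G)$. As $\CH^n(G)$ is torsion free, this follows from the
identity
\[
 t^r\theta(\alpha)=\sum_{i\ge0}s_i(\kappa_r\alpha)\,\frac{t^i}{i!}
 \qquad\text{in }\CH^*(G)\otimes\Q[t^{\pm1}],
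\]
which we now check. By \eqref{eq:linear}, neither side changes when
$(\alpha,r)$ is replaced by $(a_1\alpha,r-1)$. Multiplication by $a_1$ is
bijective for $r\le0$, so we may assume that $r=0$ and $\alpha\in K_0(G)$. Both
sides are additive and natural in $\alpha$. The splitting principle thus
reduces us to the dual of a line bundle $L$ on a flag bundle. Then
$\alpha=[L^\vee]=(1-a_1c_1^{\MGL}(L))\cdot1$, and \eqref{eq:linear} gives
$\theta(\alpha)=e^{-tc_1(L)}$, as required.

For $r>2$, the first formula in \eqref{eq:linear} gives
$(N_{2,n}/N_{r,n})\,\delta_{r,n}(\alpha)=\delta_{2,n}(a_1^{r-2}\alpha)=0$.
\end{proof}

\subsection{Direct images}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class $f_\natural x\in\kgl^{-d}(Y,s)$ satisfies
$\kappa_{-d}(f_\natural x)=f_!x$, because $\kappa$ is $\MGL$-linear.
Proposition~\ref{prop:defect} with $r=0$ says that
$\theta(x)=\sum_i\chi_{i,s}(x)\otimes t^i/i!$. Substitute this in
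\eqref{eq:push} and take the coefficient of $t^m/T_m$ to compute
$\theta_m(f_\natural x)$. With $N=N_{-d,n}=\lcm(n!,T_m)$, we find
\begin{equation}\label{eq:defect}
 \delta_{-d,n}(f_\natural x)=\frac{N}{n!}\,\chi_{n,s}(f_!x)
 -f_*\Bigl(\,\sum_{i=0}^m\frac{N}{i!\,T_{m-i}}\,
   \chi_{i,s}(x)\,D_{m-i}(T_f)\Bigr).
\end{equation}
For $m<0$ the right side is just $\chi_{n,s}(f_!x)$. By
Proposition~\ref{prop:defect}, the class \eqref{eq:defect} is zero if $d\ge-2$.
If $d\le-3$, it becomes zero when $N$ is replaced by its multiple
$N_{2,n}=\lcm(n!,T_{n-2})$.

It remains to show that \eqref{eq:defect} itself vanishes when $m\le0$. The
closed set $Z=f(X)$ then has codimension at least $-d\ge n$. The class
$f_\natural x$ restricts to zero on $Y\setminus Z$, so it comes from some
$\alpha\in\kgl^{-d}(U)$, where $U=S^s\wedge Y/(Y\setminus Z)$. By
Proposition~\ref{prop:defect}, $\delta_{-d,n}(\alpha)$ is a torsion element of
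\[
 \HZ^n(U)=H_Z^{2n-s}(Y,\Z(n)).
\]
Stratify $Z$ by smooth subschemes and apply purity. Strata of codimension
greater than $n$ contribute only cohomology of negative weight, which is zero.
So this group is $H^{-s}(Z^\circ,\Z(0))$, where $Z^\circ$ is the part of the
smooth locus of $Z$ that has codimension $n$ in $Y$. It is free for $s=0$ and
zero for $s>0$. Hence $\delta_{-d,n}(\alpha)=0$, and naturality gives
$\delta_{-d,n}(f_\natural x)=0$.
\end{proof}

\section{Ground fields of positive characteristic}\label{sec:char}

The same proof gives the extension in \cite[Corollary~5.4]{NG}.

\begin{corollary}
If $k$ is any field and $e$ is its exponential characteristic, the conclusions
of Theorem~\ref{thm:main} are valid in $\CH^n(Y,s)[1/e]$.
\end{corollary}

\begin{proof}
Suppose first that $k$ is perfect. Theorems~\ref{thm:character}
and~\ref{thm:quotient}(a) do not depend on the characteristic.
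Theorem~\ref{thm:quotient}(b) and the equality $f_*^{\HZ}=f_*$ hold after
inverting $e$, by the same references. Let $\kgl'$ be the effective cover of
$\KGL$. It is an $\MGL$-algebra and satisfies both conclusions of
Theorem~\ref{thm:quotient} integrally, since the zero slice of $\KGL$ is $\HZ$
\cite{LevineTower}.

As $\kgl$ is effective, $\kappa$ lifts to an $\MGL$-linear map $\kgl\to\kgl'$.
The cofiber of $\kappa[1/e]$ is a colimit of extensions of the spectra
$\T^r\HZ[1/e]$ with $r<0$, so its effective cover is zero. Thus
$\kgl[1/e]\simeq\kgl'[1/e]$, and $\theta$ induces a unital $\MGL$-linear map
$\kgl'\to\EM R[1/e]$. Section~\ref{sec:rr} now applies to $\kgl'$, with
$\theta_q$ and $\delta_{r,n}$ taking values in $\HZ[1/e]$-cohomology.

For general $k$, both sides of the formula commute with extension to the
perfect closure. This extension is injective on $\CH^n(Y,s)[1/e]$. Indeed, a
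class in the kernel dies over a finite purely inseparable extension, and
pushing forward shows that a power of $e$ kills it.
\end{proof}

\section{A uniform multiplier}\label{sec:uniform}

We return to characteristic zero.

\begin{theorem}\label{thm:uniform}
Formula \eqref{eq:main} holds with $C=\lcm(n!,T_m)$ for every $d$ and every
$m\ge0$.
\end{theorem}

We blow up $Y$ until the image of $f$ lies in a union of smooth divisors, and
argue by induction on the codimension. Reductions of this kind are used for
$s=0$ by Pappas \cite{Pappas} and by Vishik \cite{Vishik}, whose classification
of operations on algebraic cobordism also yields that case.

\begin{lemma}\label{lem:divisor}
Let $j\colon W\to Y$ be a smooth divisor, $r\ge1$ and
$\gamma\in\kgl^{r-1}(W,s)$. If $\delta_{r-1,n}(\gamma)=0$ for all $n$, then
$\delta_{r,n}(j_\natural\gamma)=0$ for all $n$.
\end{lemma}

\begin{proof}
Let $L$ be the normal bundle, $h=c_1(L)$ and $y=\kappa_{r-1}(\gamma)$. Then
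$\kappa_r(j_\natural\gamma)=j_!y$, and Riemann--Roch without denominators reads
\[
 \chi_{n,s}(j_!y)=j_*\sum_{i=1}^n\binom ni(-h)^{i-1}\chi_{n-i,s}(y).
\]
To see this, recall that $\tau_j$ comes from the collapse map of spaces
$Y_+\to\Th(L)$. So both sides are pulled back from
$\Th(\mathcal O_{\mathbf P^\infty}(1))\wedge\cK\simeq\mathbf P^\infty\wedge\cK$.
On that space $\HZ^n$ is torsion free, and the identity is the expansion of
$n!\ch_n\bigl((1-[L^\vee])y\bigr)$.

Combine it with \eqref{eq:push}, in which
$\Td_t(T_j)=\sum_{i\ge1}(-h)^{i-1}\otimes t^{i-1}/i!$. The result is
\[
 \delta_{r,n}(j_\natural\gamma)=j_*\sum_{i=1}^n
 \frac{N_{r,n}}{i!\,N_{r-1,n-i}}\,(-h)^{i-1}\,\delta_{r-1,n-i}(\gamma).
\]
The coefficients are integers. Indeed $i!\,(n-i)!$ divides $n!$, and
$i!\,T_{n-r-i+1}$ divides $T_{n-r}$ for $i\le n-r+1$ by Lemma~\ref{lem:image}.
\end{proof}

\begin{lemma}\label{lem:pullback}
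Let $\pi\colon Y'\to Y$ be projective and birational, with $Y'$ smooth, and let
$x\in K_s(X)$. There are finitely many projective morphisms
$f_i\colon X_i\to Y'$, with $X_i$ smooth and connected of dimension $\dim X$,
and classes $x_i\in K_s(X_i)$, such that
$\pi^*f_\natural x=\sum_i(f_i)_\natural x_i$.
\end{lemma}

\begin{proof}
Let $V=X\times_YY'$, with projections $\pi'$ to $X$ and $f'$ to $Y'$. We use
the bivariant groups of \cite[\S2.2]{DJK}. If $[f]\in\MGL(X/Y)$ is the oriented
fundamental class, then $f_\natural x$ is the proper pushforward of
$x\cdot[f]$. Base change commutes with products and proper pushforward. So
$\pi^*f_\natural x$ is the pushforward along $f'$ of $\pi'^*x\cdot\pi^*[f]$.

Since $Y'$ is smooth, duality identifies $\pi^*[f]$ with a class in the
Borel--Moore group $\MGL'_{2l,l}(V)$, where $l=\dim X$. By Levine's theorem
\cite[Theorem~3.1]{LevineComparison}, which is unconditional by \cite{Hoyois},
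this group is $\Omega_l(V)$. It is therefore generated by the classes of
projective morphisms $g\colon X'\to V$ with $X'$ smooth and connected of
dimension $l$. Under duality such a class corresponds to $g_*[f'g]$. Write
$\pi^*[f]=\sum_i\epsilon_i\,(g_i)_*[f'g_i]$ with $\epsilon_i=\pm1$. The
projection formula gives the lemma, with $f_i=f'g_i$ and
$x_i=\epsilon_i(\pi'g_i)^*x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $r=-d$. By \eqref{eq:defect} we must show that
$\delta_{r,n}(f_\natural x)=0$ for all $n$. For $r\le2$ this is
Proposition~\ref{prop:defect}, and we proceed by induction on $r$. If $r>2$,
then $f(X)$ is nowhere dense. By \cite{Hironaka} there is a projective
birational $\pi\colon Y'\to Y$, with $Y'$ smooth, such that $\pi^{-1}(f(X))$ is
a union of smooth divisors.

The morphisms $f_i$ constructed in Lemma~\ref{lem:pullback} have image in
$\pi^{-1}(f(X))$. Each $X_i$ is integral, so $f_i$ factors through one of these
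divisors, by a projective morphism of relative dimension $-(r-1)$. The
induction hypothesis and Lemma~\ref{lem:divisor} give
$\delta_{r,n}((f_i)_\natural x_i)=0$. The operation $\delta_{r,n}$ is additive
and natural, so $\pi^*\delta_{r,n}(f_\natural x)=0$. Finally, $\pi^*$ is
injective on $\CH^n(Y,s)$, because $\pi_*\pi^*$ is the identity.
\end{proof}

\end{document}
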